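# Marked generalized algebraic theories and the tensor product of finitely complete ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Almeida's tensor product of generalized algebraic theories presents the tensor product of finitely complete ∞-categories, once theories may declare maps to be equivalences. We construct a closed symmetric monoidal weak model structure on marked contextual categories. Its cell complexes are the *relational theories*, which have dependent sorts and contractibility axioms but no operations or equations. Their localization is equivalent, as a symmetric monoidal ∞-category, to the ∞-category of all small finitely complete ∞-categories, and the exponential computes ∞-categories of left exact functors. We also prove that a single rule for extending theories is complete, both for validity in spaces and for equivalence of relational theories.

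## 1 Introduction

A generalized algebraic theory (gat), in the sense of Cartmell [Car86], is specified by dependent sorts, operations and equations, and is encoded by a contextual category. Almeida [Alm25, Alm26a] has made the category $\mathrm{Cont}$ of contextual categories closed symmetric monoidal. The axioms of $\mathcal A\otimes\mathcal B$ are computed from those of the factors by an algorithm, and the exponential $\mathcal C^{\mathcal A}$ is built from models of $\mathcal A$ in $\mathcal C$. In [Alm26b] he shows that, in the absence of sort equality axioms, this product corresponds to the tensor product of the categories of set-valued models. The homotopy theory constructed there is a $(2,1)$-category of display map categories.

A gat also has models in spaces (see [Fre25, §8]), and in any ∞-category with finite limits. It therefore presents an object $\Phi\mathcal A$ of the ∞-category $\mathrm{Lex}$ of small finitely complete ∞-categories and left exact functors. The latter has its own tensor product [Lur17, §4.8.1], and the two products disagree. The tensor square of the theory of monoids is the theory of commutative monoids, whereas its tensor square in $\mathrm{Lex}$ is the theory of $E_2$-spaces. The reason is that the algorithm assigns an interchange *equation* to a pair of operations, where a homotopy is needed. The possibility of improving the construction through an intensional notion of equality is raised in [Alm25, §1].

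We will see that the algorithm can be left unchanged if operations are replaced by their graphs, as in Makkai's approach to dependent sorts [Mak95]. To say that a relation is a graph we need one new kind of axiom, asserting that a display map is an equivalence. This leads to a category $\mathrm{Cont}^+$ of *marked* contextual categories. Let $\mathrm{Rel}\subset\mathrm{Cont}^+$ consist of the theories built only from sort axioms and these *contractibility axioms*, and let $\mathfrak W$ be the class of maps inverted by $\Phi$. We prove the following.

1. $\mathrm{Cont}^+$ is a closed symmetric monoidal weak model category whose cell complexes are the relational theories (Theorem 5.2).
2. $\Phi$ induces equivalences $\mathrm{Rel}[\mathfrak W^{-1}]\simeq\mathrm{Cont}^+[\mathfrak W^{-1}]\simeq\mathrm{Lex}$, and
$$(\mathrm{Rel}[\mathfrak W^{-1}],\otimes)\;\simeq\;(\mathrm{Lex},\otimes)$$
as symmetric monoidal ∞-categories (Theorem 6.2).
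3. If $\mathcal S$ is relational, then $\Phi(\mathcal A\otimes\mathcal S)\simeq\Phi\mathcal A\otimes\Phi\mathcal S$ for every $\mathcal A$ (Theorem 3.6). If moreover $\mathcal C$ is fibrant, the marked exponential satisfies $\Phi[\mathcal S,\mathcal C]\simeq\mathrm{Fun}^{\mathrm{lex}}(\Phi\mathcal S,\Phi\mathcal C)$ (Theorem 6.4).

Thus every finite-limit ∞-theory has a relational presentation, and tensor products of such theories are computed on presentations by Almeida's algorithm. The model structure is weak in the sense of Henry [Hen20]: some of Quillen's axioms require a fibrant target. Remark 5.3 shows that this restriction is needed for our classes of maps.

Non-monoidal presentations of $\mathrm{Lex}$ are known. Szumiło [Szu17] gave one by fibration categories. Presentations by type theories with identity types were conjectured in [KL18] and obtained in [KS19, NU25]. To my knowledge, none of these comes with a tensor product presenting that of $\mathrm{Lex}$. Some monoidal model category for $\mathrm{Lex}$ exists by the general theorem of [NS17], but that theorem supplies no syntax.

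The closest framework to ours is Henry's [Hen16]. Our markings are modelled on his pre-cylinder categories, for which he constructs a closed monoidal structure and a weak model structure (see also [Moe22] for clans). His fibrant objects have cylinders with projection maps, so fibrant replacement adjoins operations. Barton [Bar20] develops a related theory in an enriched, infinitary and 2-categorical setting.

#### Copies in place of identity types

Identity types come with a reflexivity operation, so adjoining them would bring back the interchange equations. We use a different extension. Given a context $\Gamma.\Delta$, adjoin sorts
$$\Gamma\vdash T\ \mathsf{sort},\qquad\qquad \Gamma,\ \delta:\Delta,\ t:T\vdash R(\delta,t)\ \mathsf{sort},$$
and two contractibility axioms saying that $R$ is a one-to-one correspondence. We call $(T,R)$ a *copy* of $\Delta$, and call a theory *fibrant* if it has all copies. The main technical point (Theorem 4.5) is that copies suffice for the homotopy theory of categories of fibrant objects [Bro73, Cis19].

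It follows that a map is an equivalence in all space-valued models if and only if this is derivable after adjoining finitely many copies. Also, two relational theories present equivalent ∞-categories if and only if they have a common extension by copies.

### Organization of the text

- Section 2 introduces markings and lifts the closed monoidal structure to them.
- Section 3 constructs $\Phi$ and proves its compatibility with tensor products.
- Section 4 describes $\Phi\mathcal C$ for fibrant $\mathcal C$.
- Section 5 constructs the model structure.
- Section 6 proves the comparison with $\mathrm{Lex}$.
- Section 7 proves the completeness theorems.

## 2 Contextual categories and markings

### 2.1 The tensor product of contextual categories

**Convention 2.1.** Contextual categories are small. For ∞-categories we follow [Lur09, Lur17], identifying categories with their nerves. We write $\mathrm{Spc}$ for the ∞-category of spaces and $|K|$ for the classifying space of $K$. Large categories are localized in a larger universe.

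A sort $T$ over an object $\Gamma$ of a contextual category determines a map $p_T:\Gamma.T\twoheadrightarrow\Gamma$, and we put $\partial(\Gamma.T)=\Gamma$. A *display map* is a composite of $n\ge0$ such maps. A *projection* is an arrow isomorphic to a display map. Projections are stable under composition and pullback, and they include all arrows to the terminal object $1$. A *clan morphism* is a functor preserving terminal objects, projections and pullbacks of projections.

The category $\mathrm{Cont}$ is locally finitely presentable, with filtered colimits computed on objects and arrows. A category with attributes has an associated contextual category, whose objects are the finite sequences of types starting from $1$ and whose arrows are those between the underlying objects [Alm26a, §2].

Let $\mathcal O_n$ be freely generated by a length-$n$ object $o_n$. Put $o_k=\partial^{n-k}o_n$, and let $s_n:\mathcal O_{n-1}\to\mathcal O_n$ be the inclusion. Then $\mathcal O_0$ is initial, and $\mathcal O_1$ is the free category with finite products on $o=o_1$. We use three groups of facts from [Alm26a].

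**(T1)** [§3] Let $V,G:\mathcal A\to\mathcal C$ be functors preserving $1$ and display maps. A transformation $\pi:V\Rightarrow G$ is an *indexed sort* if two conditions hold. First, for each sort $S$ over $a$, the gap map
$$V(a.S)\longrightarrow P_S:=V(a)\times_{G(a)}G(a.S)$$
to the distinguished pullback is the display map of a sort $V_S$. Second, length-$1$ distinguished squares of $\mathcal A$ induce distinguished squares between gap maps.

A length-$n$ object of $\mathcal C^{\mathcal A}$ is a tower $G_n\Rightarrow\dots\Rightarrow G_0=1$ of indexed sorts. Each $G_i$ preserves distinguished squares. Morphisms are transformations between top levels, and pullbacks of indexed sorts are pointwise pullbacks.

**(T2)** [§§3.4, 5.3, 7] $\mathrm{Cont}$ is symmetric monoidal with unit $\mathcal O_1$. There are functors $\mathcal A\times\mathcal B\to\mathcal A\otimes\mathcal B$, $(a,b)\mapsto a\otimes b$, natural in $\mathcal A$ and $\mathcal B$. Sending $H$ to $b\mapsto(H(-\otimes\partial^kb))_k$ is a natural bijection
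$$\mathrm{Hom}(\mathcal A\otimes\mathcal B,\mathcal C)\cong\mathrm{Hom}(\mathcal B,\mathcal C^{\mathcal A}).$$
The associator preserves pure tensors, and the unitors send $f\otimes o$ and $o\otimes f$ to $f$. The symmetry $\beta$ comes with natural isomorphisms $\beta(a\otimes b)\cong b\otimes a$, compatible with contextual functors in both variables.

**(T3)** [§8] The pushout-tensor map $s_m\widehat\otimes s_n$ is a pushout of $s_{mn}$, in such a way that $o_{mn}\mapsto o_m\otimes o_n$.

By induction on the length of $a$, the components $\pi_a$ of an indexed sort are projections. Hence the evaluation functors $\mathcal C^{\mathcal A}\to\mathcal C$ are clan morphisms, and $a\otimes b$ is a clan morphism in each variable.

**Lemma 2.2.** Let $K$ be a set of objects of $\mathcal A\otimes\mathcal B$ containing the pure tensors. Suppose that every pullback $x\times_zy$ belongs to $K$ whenever $x,y,z\in K$ and $y\to z$ is a projection. Then $K$ contains every object.

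*Proof.* The objects $x$ with $\partial^kx\in K$ for all $k$ span a full contextual subcategory $\mathcal K$. For $a,b$ of positive length, $\partial(a\otimes b)$ is the distinguished pullback of $a\otimes\partial b\twoheadrightarrow\partial a\otimes\partial b$ to $\partial a\otimes b$. By induction on the sum of the lengths, $\mathcal K$ contains all pure tensors. By (T2), the identity of $\mathcal A\otimes\mathcal B$ factors through $\mathcal K$. ∎

### 2.2 Markings

**Definition 2.3.** A *marking* of a contextual category is a set of arrows, containing the identities, such that:

- **M(i)** If $gf$ and $hg$ are marked, then so are $f$, $g$, $h$ and $hgf$.
- **M(ii)** Consider a map of cospans $(x\to z\leftarrow y)\to(x'\to z'\leftarrow y')$ whose right legs are projections. If its three components are marked, then so is $x\times_zy\to x'\times_{z'}y'$.

We write $\mathrm{Cont}^+$ for the category of marked contextual categories, or simply *theories*, and contextual functors preserving marked arrows.

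Markings contain the isomorphisms and satisfy two-out-of-three. By M(ii), marked projections are stable under pullback, and marked arrows are stable under finite products.

Intersections of markings, and their preimages under clan morphisms, are markings. Hence $\mathrm{Cont}^+$ is complete and cocomplete. A colimit is formed in $\mathrm{Cont}$ and given the generated marking. For a filtered colimit this is the union of the images of the markings. An unmarked contextual category will be regarded as marked by its isomorphisms.

**Construction 2.4.** For theories $\mathcal A,\mathcal B$, give $\mathcal A\otimes\mathcal B$ the marking generated by the arrows $w\otimes b$ and $a\otimes w$ with $w$ marked.

Let $[\mathcal A,\mathcal C]\subset\mathcal C^{\mathcal A}$ be the full subcategory of towers all of whose levels preserve marked arrows. It is a contextual subcategory by M(ii). We mark the transformations whose components are marked.

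**Proposition 2.5.** These constructions make $\mathrm{Cont}^+$ closed symmetric monoidal, with the coherence isomorphisms of $\mathrm{Cont}$.

*Proof.* A contextual functor $H:\mathcal A\otimes\mathcal B\to\mathcal C$ preserves marked arrows exactly when all $H(w\otimes b)$ and $H(a\otimes w)$ are marked. So (T2) restricts to $\mathrm{Hom}(\mathcal A\otimes\mathcal B,\mathcal C)\cong\mathrm{Hom}(\mathcal B,[\mathcal A,\mathcal C])$.

The symmetry preserves the generators up to isomorphism. The unitors preserve and reflect markings, since $w\otimes o^n$ is a power of $w\otimes o$.

Let $W$ be the marking of $\mathcal A\otimes(\mathcal B\otimes\mathcal C)$ generated by the pure tensors with one marked entry and two identities. For each $a$, its preimage under $a\otimes-$ is a marking containing the generators for $\mathcal B\otimes\mathcal C$. For each marked $w$ in $\mathcal A$, the set $\{x\mid w\otimes x\in W\}$ satisfies the hypotheses of Lemma 2.2, by M(ii). Thus $W$ is the marking of Construction 2.4. The same argument applies to $(\mathcal A\otimes\mathcal B)\otimes\mathcal C$, so the associator identifies the two markings. ∎

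### 2.3 Relational theories

**Definition 2.6.** For $0\le k<n$, let $c_{n,k}:\mathcal O_n\to\mathcal O_{n,k}$ freely mark $o_n\twoheadrightarrow o_k$. Let $I$ consist of the maps $s_n$ and $c_{n,k}$.

A map is *$I$-cellular* if it is a transfinite composite of pushouts of maps in $I$, and a *cofibration* if it is a retract of such a map. A theory $\mathcal S$ is *relational* (resp. *cofibrant*) if $\mathcal O_0\to\mathcal S$ is $I$-cellular (resp. a cofibration). The relational theories span the full subcategory $\mathrm{Rel}$.

Syntactically, a pushout of $s_n$ adds a sort axiom. A pushout of $c_{n,k}$ adds an axiom $\Gamma\vdash\Delta\ \mathsf{contr}$, which marks $\Gamma.\Delta\twoheadrightarrow\Gamma$.

**Lemma 2.7.** The pushout-tensor of two maps in $I$ is $I$-cellular. Consequently cofibrations are closed under $\widehat\otimes$, and $\mathrm{Rel}$ is a symmetric monoidal subcategory.

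*Proof.* The case $s_m\widehat\otimes s_n$ is (T3). For any $i:\mathcal A\to\mathcal B$, the map $i\widehat\otimes c_{n,k}$ is an isomorphism in $\mathrm{Cont}$. The marking of its target is generated by that of its source and the projections $b\otimes o_n\to b\otimes o_k$. So the map is obtained by marking a set of display maps. The consequences follow because $\otimes$ preserves colimits in each variable. ∎

**Example 2.8.** A binary operation is described by the relational theory
$$\vdash X\ \mathsf{sort},\qquad x,y,z:X\vdash M(x,y,z)\ \mathsf{sort},\qquad x,y:X\vdash(z:X,\ m:M(x,y,z))\ \mathsf{contr}.$$
Its tensor square has four sorts: a carrier $XX$, two graphs $MX$ and $XM$, and a sort $MM$. The last depends on a $3\times3$ matrix of elements with a witness for each row and column. It takes the place of the interchange equation.

## 3 Semantics in ∞-categories

**Definition 3.1.** Let $E$ be an ∞-category with finite limits. A *model* of a theory $\mathcal A$ in $E$ is a functor $\mathcal A\to E$ that preserves the terminal object and pullbacks of projections, and inverts marked arrows. Models span a full subcategory $\mathrm{Mod}(\mathcal A,E)\subset\mathrm{Fun}(\mathcal A,E)$, closed under finite limits.

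By [Lur09, Prop. 5.3.6.2] there is a *universal* model $\mathcal A\to\Phi\mathcal A$, inducing equivalences
$$\mathrm{Fun}^{\mathrm{lex}}(\Phi\mathcal A,E)\simeq\mathrm{Mod}(\mathcal A,E).$$
Explicitly, $(\Phi\mathcal A)^{\mathrm{op}}\subset\mathrm{Mod}(\mathcal A,\mathrm{Spc})$ is generated under finite colimits by the reflections of the corepresentable functors. A map of theories is a *weak equivalence* if it induces an equivalence on $\Phi$. These maps form the class $\mathfrak W$.

The arrows inverted by a model of the underlying contextual category form a marking. So the last condition in the definition of a model can be checked on generators.

### 3.1 Adjoining an indexed sort

In this subsection $\mathcal A$ and $\mathcal B$ are unmarked. Consider a map $\mathcal A\otimes\mathcal O_n\to\mathcal B$, that is, an object of $\mathcal B^{\mathcal A}$, with top level $G$. Let $\mathcal B[G]$ be its pushout along $\mathcal A\otimes s_{n+1}$. By (T2), a map $\mathcal B[G]\to\mathcal C$ is a pair consisting of a map $F:\mathcal B\to\mathcal C$ and an indexed sort $V\Rightarrow FG$.

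**Construction 3.2.** The comma category $\mathcal B\downarrow G$ has objects $X=(\Delta,a,f:\Delta\to Ga)$. We give $X$ two kinds of types:

- an *old* type is a sort $T$ over $\Delta$, with $X.T=(\Delta.T,a,fp_T)$;
- a *new* type is a pair $(S,h)$, where $S$ is a sort over $a$ and $h:\Delta\to G(a.S)$ lifts $f$, with $X.(S,h)=(\Delta,a.S,h)$.

Substitution along $(g,t):(\Delta',a',f')\to X$ sends $T$ to $g^*T$, and $(S,h)$ to $(t^*S,\langle f',hg\rangle)$. Here we use $G(a'.t^*S)=Ga'\times_{Ga}G(a.S)$.

Substitution is strictly functorial. Its squares are cartesian, since both their components are cartesian and $G$ preserves the second. We obtain a category with attributes, and we let $\mathcal B'$ be its contextual category. Every object is reached from $(1,1,\mathrm{id})$ by old types followed by new ones, so $\mathcal B'\simeq\mathcal B\downarrow G$ as categories.

Old types define a contextual functor $\mathcal B\to\mathcal B'$, given on underlying objects by $\Delta\mapsto(\Delta,1,!)$. We also define objects $V^0(a)\in\mathcal B'$ with underlying object $(Ga,a,\mathrm{id})$. Put $V^0(1)=1$. To obtain $V^0(a.S)$, extend $V^0(a)$ by the old types making up $G(a.S)\twoheadrightarrow Ga$, and then by $(S,\mathrm{id})$. With $V^0(t)=(Gt,t)$, the formula for substitution shows that $(\mathrm{id},!):V^0\Rightarrow G$ is an indexed sort, with $V^0_S=(S,\mathrm{id})$.

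**Proposition 3.3.** The induced map $\mathcal B[G]\to\mathcal B'$ is an isomorphism.

*Proof.* Suppose given $F:\mathcal B\to\mathcal C$ and an indexed sort $\pi:V\Rightarrow FG$. For $X\in\mathcal B'$ with underlying object $(\Delta,a,f)$, we recursively define an object $F'X$ and a cone exhibiting it as $F\Delta\times_{FGa}Va$.

Put $F'1=1$. For an old type $T$, extend $F'X$ by the substitution of $FT$ along $F'X\to F\Delta$. For a new type $(S,h)$, the cone and $Fh$ determine a map $F'X\to P_S=Va\times_{FGa}FG(a.S)$, and we extend $F'X$ by the substitution of $V_S$ along it. In both cases pasting of pullbacks gives the required cone.

Define $F'(g,t)$ to be the map of pullbacks induced by $Fg$ and $Vt$. Then $F'$ preserves display maps. It preserves the distinguished squares of old types because $F$ is contextual, and those of new types by the second condition in (T1). By induction on length, $F'\Delta=F\Delta$ with cone $(\mathrm{id},!)$, and $F'V^0(a)=V(a)$ with cone $(\pi_a,\mathrm{id})$. So $F'$ extends $F$ and carries the indexed sort $V^0$ to $V$.

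The recursion commutes with postcomposition by contextual functors. Applied to $\mathcal B\to\mathcal B'$ and $V^0$, it gives the identity of $\mathcal B'$, because $(S,h)$ is the substitution of $(S,\mathrm{id})$ along $(h,\mathrm{id})$. Hence $F'$ is unique. ∎

**Proposition 3.4.** Restriction identifies $\mathrm{Mod}(\mathcal B[G],E)$ with the ∞-category of triples
$$\big(M\in\mathrm{Mod}(\mathcal B,E),\quad N\in\mathrm{Mod}(\mathcal A,E),\quad N\to MG\big).$$

*Proof.* Let $K$ be the collage of $G$. It contains $\mathcal A$ and $\mathcal B$ as disjoint full subcategories, with $K(a,\Delta)=\mathcal B(Ga,\Delta)$ and $K(\Delta,a)=\varnothing$. It is the ∞-categorical mapping cylinder of $G$ [Lur09, Prop. 3.2.2.7]. So functors $K\to E$ are triples $(M,N,N\to MG)$ with $M,N$ arbitrary functors.

The inclusion of $\mathcal B$ and $V^0$ define $u:K\to\mathcal B\downarrow G$. For $X=(\Delta,a,f)$, the category $X\downarrow u$ is the collage of the functor $(a\downarrow\mathcal A)\to(\Delta\downarrow\mathcal B)$, $t\mapsto G(t)f$. Both of these categories have initial objects. Hence right Kan extension along $u$ exists and is given by
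$$u_*(M,N)(X)=M(\Delta)\times_{M(Ga)}N(a).$$

If $M$ and $N$ are models, this is a pullback of three models, and so is a model. Conversely $u^*$ sends a model to a pair of models. On pairs of models the counit $u^*u_*\to\mathrm{id}$ is invertible, by the formula and $M(1)\simeq N(1)\simeq1$. On models the unit is invertible, because $X$ is the pullback of the projection $V^0(a)\to Ga$ along $f$. ∎

Take $\mathcal A=\mathcal O_1$, so that $\mathrm{Mod}(\mathcal O_1,E)\simeq E$. The proposition then says that extending a model $M$ over a new sort in context $\Gamma$ amounts to choosing an object of $E_{/M\Gamma}$. This remains true for marked $\mathcal B$, since markings can be checked on generators.

**Corollary 3.5.** $\Phi:\mathrm{Cont}^+\to\mathrm{Lex}$ preserves the initial object, filtered colimits, and all pushouts along cofibrations.

*Proof.* We check that $\mathrm{Mod}(-,E)$ turns these into limits. For $\mathcal O_0$ this is clear. A filtered colimit of categories is also a colimit of ∞-categories, and each condition defining a model involves a single stage. Pushouts along $s_n$ are covered by the preceding paragraph, applied to $\mathcal O_{n-1}$ and to $\mathcal B$. A pushout along $c_{n,k}$ cuts out the models that invert one arrow. The general case follows by transfinite composition and retracts. ∎

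### 3.2 Compatibility with tensor products

Recall from [Lur17, §4.8.1] that $\mathrm{Lex}$ is symmetric monoidal. Left exact functors out of $E\otimes E'$ correspond to functors out of $E\times E'$ that are left exact in each variable. The unit is freely generated by one object.

**Theorem 3.6.** Let $\mathcal A$ be any theory and let $\mathcal S$ be cofibrant. Restriction to pure tensors is an equivalence
$$\mathrm{Mod}(\mathcal A\otimes\mathcal S,E)\longrightarrow\mathrm{Mod}(\mathcal S,\mathrm{Mod}(\mathcal A,E)).$$
Equivalently, the canonical functor $\Phi\mathcal A\otimes\Phi\mathcal S\to\Phi(\mathcal A\otimes\mathcal S)$ is an equivalence.

*Proof.* The claim is stable under retracts, so assume that $\mathcal S$ is relational. On both sides, the markings cut out the functors inverting all $w\otimes b$ and $a\otimes w$. We may therefore forget the markings and argue by induction on the sorts of $\mathcal S$. The initial and limit steps follow from Corollary 3.5.

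Suppose that $\mathcal S'$ adds to $\mathcal S$ a sort $U$ over $\Gamma$. Then $\mathcal A\otimes\mathcal S'=(\mathcal A\otimes\mathcal S)[-\otimes\Gamma]$, and the adjoined indexed sort is $-\otimes\Gamma.U$. Apply Proposition 3.4 to this extension, and also to $\mathcal S\to\mathcal S'$ with target $\mathrm{Mod}(\mathcal A,E)$. By the induction hypothesis, both sides for $\mathcal S'$ become the ∞-category of pairs
$$\big(M\in\mathrm{Mod}(\mathcal A\otimes\mathcal S,E),\quad N\to M(-\otimes\Gamma)\text{ in }\mathrm{Mod}(\mathcal A,E)\big).$$
Both identifications are given by restriction, so they commute with the functor in the statement. ∎

To assemble these comparison functors coherently, we must allow for the fact that $\beta$ preserves pure tensors only up to isomorphism.

**Proposition 3.7.** The comparison functors make $\Phi$ lax symmetric monoidal. Its restriction to $\mathrm{Rel}$ is symmetric monoidal.

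*Proof.* We first show that $o_{k_1}\otimes\dots\otimes o_{k_n}\in\mathcal O_{k_1}\otimes\dots\otimes\mathcal O_{k_n}$ has no nontrivial automorphisms. If some $k_i=0$, it is terminal. Otherwise, by iterating (T3), it is the context obtained from a freely adjoined sort. By Proposition 3.3 with $\mathcal A=\mathcal O_1$, it has the form $(\Gamma,o,\mathrm{id})$. Its endomorphisms are those of $o$, so there is only the identity.

For a linear order $\lambda$ on $\{1,\dots,n\}$, let $T_\lambda$ be the tensor product of $\mathcal A_1,\dots,\mathcal A_n$ in that order. Let $t_\lambda:\prod\mathcal A_i\to T_\lambda$ be the pure tensor functor (for $n=0$, the object $o$), and let $\beta_{\lambda\mu}:T_\lambda\to T_\mu$ be the symmetry. By (T2), applied to adjacent transpositions, there are isomorphisms
$$\varphi_{\lambda\mu}:\beta_{\lambda\mu}t_\lambda\cong t_\mu$$
compatible with contextual functors in all variables. Such a family is unique. Indeed, each component is the image of a component at some $(o_{k_1},\dots,o_{k_n})$, which is unique by the first paragraph.

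Define a coloured operad $\mathscr P$ in groupoids whose colours are the theories. An operation $(\mathcal A_i)_i\to\mathcal B$ is a pair $(\lambda,F:T_\lambda\to\mathcal B)$. There is one arrow $(\lambda,F)\to(\mu,F')$ if $F=F'\beta_{\lambda\mu}$, and none otherwise. Composition substitutes orders and composes tensor products of maps. This operad is equivalent to the operad underlying $(\mathrm{Cont}^+,\otimes)$.

Send $(\lambda,F)$ to $Ft_\lambda$, and the above arrow to $F'\varphi_{\lambda\mu}$. This respects composition of operations by (T2). It respects both compositions of arrows, and relabelling, by uniqueness of $\varphi$. So the underlying category functor is a lax symmetric monoidal functor $\mathrm{Cont}^+\to(\mathrm{Cat}_\infty,\times)$.

Compose it with the symmetric monoidal functor $\mathcal A\mapsto\mathrm{Fun}(\mathcal A,\mathrm{Spc})$ of [Lur17, §4.8.1]. An operation now acts by the extension of $(Ft_\lambda)^{\mathrm{op}}$ that is cocontinuous in each variable. The subcategory $\mathrm{Mod}(\mathcal A,\mathrm{Spc})$ is the localization at the maps expressing the conditions of Definition 3.1. In each variable, $Ft_\lambda$ is a clan morphism preserving marked arrows. It thus sends these generating maps to local equivalences, and by cocontinuity it preserves all local equivalences.

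By [Lur17, Prop. 2.2.1.9], such a compatible family of localizations inherits a $\mathscr P$-algebra structure. Its operations preserve reflected corepresentables and are cocontinuous in each variable. They therefore restrict to the subcategories $(\Phi\mathcal A)^{\mathrm{op}}$, and taking opposites proves the first claim. The second follows from Theorem 3.6 and $\mathrm{Mod}(\mathcal O_1,E)\simeq E$. ∎

## 4 Fibrant theories

### 4.1 Copies

**Definition 4.1.** A *copy* of a projection $y\to z$ consists of a sort $T$ over $z$ and a sort $R$ over $y\times_zz.T$ such that both projections
$$y\longleftarrow(y\times_zz.T).R\longrightarrow z.T$$
are marked. Let $J$ be the set of maps that freely adjoin to $\mathcal O_n$ a copy of $o_n\twoheadrightarrow o_k$, for $0\le k\le n$.

A *fibration* is a map with the right lifting property against $J$. Thus a theory is *fibrant* when every display map, equivalently every projection, has a copy.

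**Lemma 4.2.** $J$-cellular maps are $I$-cellular weak equivalences.

*Proof.* A map in $J$ adds two sorts and marks two projections, so it is $I$-cellular. By Proposition 3.4, an extension of a model $M$ along it is a span of equivalences $My\leftarrow r\to t$ in $E_{/Mz}$. Such spans form a contractible space, so the map is a weak equivalence. Now apply Corollary 3.5. ∎

The small object argument gives a natural $J$-cellular map $\mathcal A\to\mathcal A^{\mathrm f}$ with fibrant target.

**Example 4.3.** Suppose that every arrow of $\mathcal C$ factors as a marked arrow followed by some $p_T$. Then $\mathcal C$ is fibrant: factor $y\to z$ through $z.T$, and then factor the graph $y\to y\times_zz.T$. This applies to the syntactic category of a type theory with identity, $\Sigma$ and unit types, marked by its homotopy equivalences (see [AKL15]).

### 4.2 The localization of a fibrant theory

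Fix a fibrant theory $\mathcal C$, with marking $W$. Write $\mathcal C(x)$ for the full subcategory of $\mathcal C/x$ spanned by the projections.

**Lemma 4.4.** For each $f:y\to z$ in $\mathcal C(x)$ there is an equation $fv=qd$ in $\mathcal C(x)$, where $v$ is a marked projection, $d$ is a section of a marked projection, and $q$ is a projection. Hence a functor on $\mathcal C(x)$ that inverts marked projections inverts all marked arrows.

*Proof.* A copy of $z\to x$ gives $t\in\mathcal C(x)$ and a projection $r\to z\times_xt$ whose two legs are marked projections. Put
$$y'=y\times_zr,\qquad y''=y'\times_tr.$$
The maps $v:y'\to y$ and $y''\to y'$ are marked projections, and the latter has a diagonal section $d$. Let $q:y''\to z$ be induced by the last factor $r$. Then $qd=fv$.

The map $r\times_tr\to z\times_xz\times_xt\to z\times_xz$ is a projection. Its pullback along $f\times\mathrm{id}$ is $y''\to y\times_xz$. Composing with the projection $y\times_xz\to z$ shows that $q$ is a projection. Finally, if $f$ is marked then so is $q$, which gives the last claim. ∎

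The description of mapping spaces by spans in the next proof is a standard method; compare [Wei99], [Nui16] and [Cis19, Ch. 7]. We give the whole argument because $\mathcal C$ need not have path objects.

**Theorem 4.5.** Let $\gamma:\mathcal C\to L=\mathcal C[W^{-1}]$ be the ∞-categorical localization.

(a) $L$ has finite limits and $\gamma$ is a universal model, so $L\simeq\Phi\mathcal C$.

(b) Every object of $L_{/\gamma z}$ is equivalent to $\gamma(p_T)$ for a sort $T$ over $z$.

(c) Every arrow inverted by $\gamma$ is marked.

*Proof.* **Mapping spaces.** Let $V_x\subset\mathcal C(x)$ be the full subcategory of marked projections. It has a terminal object, and all its arrows are marked. For $y\in\mathcal C(x)$, put $\sigma_x(y)=V_x\downarrow y$. If $y'\to y$ is a marked projection, pullback along it is right adjoint to $\sigma_x(y')\to\sigma_x(y)$. By Lemma 4.4,
$$|\sigma_x(-)|\text{ inverts all marked arrows of }\mathcal C(x).\tag{$*$}$$

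For $y\in\mathcal C$, put $\mathrm{Sp}(x,y)=\sigma_x(x\times y)$. Its objects are the spans $(v:x'\to x,\ f:x'\to y)$ with $v\in V_x$. The functor
$$H_x=|\mathrm{Sp}(x,-)|\simeq\operatorname*{colim}_{x'\in V_x^{\mathrm{op}}}\mathcal C(x',-)$$
inverts $W$ by $(*)$. If $P:\mathcal C\to\mathrm{Spc}$ inverts $W$, then $\mathrm{Map}(H_x,P)\simeq\lim_{V_x}P\simeq P(x)$, since $V_x$ is weakly contractible. By the Yoneda lemma,
$$|\mathrm{Sp}(x,y)|\simeq L(\gamma x,\gamma y),$$
naturally in $y$. The span $(v,f)$ corresponds to $\gamma(f)\gamma(v)^{-1}$.

**Proof of (b).** By the above, an object of $L_{/\gamma z}$ is equivalent to some $\gamma(f)$. By Lemma 4.4 it is equivalent to $\gamma(q)$ for a projection $q$. A copy of $q$ provides $T$.

**Proof of (c).** By two-out-of-three, whether the second leg of a span is marked depends only on its connected component. Suppose that $\gamma(f)$ is invertible, and represent its inverse by $(v,g)$. Then $(v,fg)$ represents an identity, so $fg$ is marked. Since $\gamma(g)$ is also invertible, there is likewise an $h$ with $gh$ marked. By M(i), $f$ is marked.

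**Proof of (a).** The object $\gamma1$ is terminal, since $\mathrm{Sp}(x,1)\simeq V_x$. Let $y\to z$ be a projection, and consider $\Pi:\mathrm{Sp}(x,y)\to\mathrm{Sp}(x,z)$. For a span $s=(x\leftarrow x'\to z)$ we have
$$\Pi\downarrow s\cong\sigma_x(x'\times_zy).$$
A map of spans induces a marked arrow between these pullbacks, by M(ii). By $(*)$ it induces a weak homotopy equivalence of the comma categories. Quillen's Theorem B [Qui73] then identifies $|\Pi\downarrow s|$ with the homotopy fibre of $|\Pi|$ over $s$.

Now pull $y\to z$ back along $z_0\to z$, obtaining a functor $\Pi_0$. If $s_0\in\mathrm{Sp}(x,z_0)$ has image $s$, then $\Pi_0\downarrow s_0\to\Pi\downarrow s$ is an isomorphism. So the square of mapping spaces is cartesian, and $\gamma$ preserves pullbacks of projections.

By (b), every cospan in $L$ is equivalent to the image of a cospan of projections. Hence $L$ has finite limits, and a functor $L\to E$ is left exact exactly when its composite with $\gamma$ is a model. The universal property of localization finishes the proof. ∎

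Properties (b) and (c) characterize universal models of fibrant theories. The second half of the next proof is the approximation argument of Waldhausen and Cisinski (see [Cis19, §7.6]).

**Proposition 4.6.** Let $M:\mathcal A\to E$ be a model of any theory. Suppose that

(i) for each $\Gamma$, every object of $E_{/M\Gamma}$ is equivalent to some $M(p_T)$;

(ii) every display map inverted by $M$ is marked.

Then $\mathcal A$ is fibrant and $M$ is universal.

*Proof.* Given a display map $y\twoheadrightarrow z$, choose $T$ with $My\simeq M(z.T)$ over $Mz$. Then choose $R$ representing the graph $My\to M(y\times_zz.T)$ of this equivalence. By (ii), $(T,R)$ is a copy. So $\mathcal A$ is fibrant.

Let $F:\Phi\mathcal A\to E$ be induced by $M$. By Theorem 4.5 and the hypotheses, $F$ is conservative and is essentially surjective on every slice. In particular it is essentially surjective.

Let $p:y\to x$ be an arrow of $\Phi\mathcal A$ and $s$ a section of $Fp$. Choose $z\to y$ whose image is equivalent to $s$ over $Fy$. The composite $z\to x$ is inverted by $F$, hence is invertible, and so yields a section of $p$ lifting $s$. Thus $F$ is surjective on $\pi_0$ of spaces of sections.

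The space of paths between two sections is the space of sections of their equalizer. Iterating, $F$ is surjective on $\pi_0$ of all iterated path spaces, so it is an equivalence on spaces of sections. These include all mapping spaces, so $F$ is fully faithful. ∎

## 5 The model structure

We call a cofibration or fibration *acyclic* if it is a weak equivalence. By Corollary 3.5, acyclic cofibrations are closed under pushouts, transfinite composites and retracts.

**Lemma 5.1.** A map $F:\mathcal C\to\mathcal D$ with fibrant target has the right lifting property against $I$ if and only if it is an acyclic fibration.

*Proof.* Suppose that $F$ has the lifting property. It is a fibration by Lemma 4.2. By Theorem 4.5, the model $\mathcal C\to\mathcal D\to\Phi\mathcal D$ satisfies the hypotheses of Proposition 4.6. So $F$ is a weak equivalence.

Conversely, let $F$ be an acyclic fibration. Then $\mathcal C$ is fibrant, and $F$ reflects marked arrows by Theorem 4.5(c). It remains to lift a sort $T$ over $F\Gamma$. By Theorem 4.5(b), there is a sort $S$ over $\Gamma$ such that $F(\Gamma.S)$ and $F\Gamma.T$ are equivalent over $F\Gamma$ in $\Phi\mathcal D$. Represent the graph of this equivalence by a sort $R$ of $\mathcal D$. By Theorem 4.5(c), $(T,R)$ is a copy of $F(p_S)$. Since $F$ is a fibration, it lifts to a copy of $p_S$, whose first sort lifts $T$. ∎

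**Theorem 5.2.** The following hold in $\mathrm{Cont}^+$.

(a) Every map factors as an acyclic cofibration followed by a fibration. Every map with fibrant target factors as a cofibration followed by an acyclic fibration.

(b) A cofibration has the left lifting property against a fibration with fibrant target whenever either map is acyclic.

(c) The unit is cofibrant. If $i$ and $j$ are cofibrations, then $i\widehat\otimes j$ is a cofibration, which is acyclic if $i$ or $j$ is.

In particular, $\mathrm{Cont}^+$ is a symmetric monoidal weak model category.

*Proof.* Part (a) follows from the small object argument and Lemmas 4.2 and 5.1. Lemma 5.1 also gives (b) when the fibration is acyclic.

Consider a lifting problem for an acyclic cofibration $\mathcal A\to\mathcal B$. Since the target of the fibration is fibrant, the bottom map extends to $\mathcal B^{\mathrm f}$, and we may assume that $\mathcal B$ is fibrant. Factor $\mathcal A\to\mathcal B$ as a $J$-cellular map followed by a fibration. The fibration is acyclic. By Lemma 5.1 and the retract argument, $\mathcal A\to\mathcal B$ is a retract of the $J$-cellular map. This proves (b).

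For (c), by Lemma 2.7 only acyclicity remains. Let $j$ be an acyclic cofibration. By the closure properties above, we may assume that $i:\mathcal S\to\mathcal S'$ lies in $I$. Then $\mathcal S\otimes j$ and $\mathcal S'\otimes j$ are acyclic cofibrations by Theorem 3.6. The latter is the composite of a pushout of the former with $i\widehat\otimes j$, so two-out-of-three applies.

The remaining axioms of [Hen20, §2.1] ask for relative cylinder and path objects. They are obtained by applying (a) to relative codiagonals and diagonals. ∎

**Remark 5.3.** The fibrancy hypotheses cannot all be dropped. The codiagonal $\mathcal O_1\sqcup\mathcal O_1\to\mathcal O_1$ has the right lifting property against $I$, but on models it induces the diagonal $E\to E\times E$. So these classes do not form a Quillen model structure. The same phenomenon occurs for semisimplicial sets [Hen20].

## 6 Comparing theories and finitely complete ∞-categories

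### 6.1 The monoidal equivalence

**Proposition 6.1.** Let $M:\mathcal A\to E$ be a model with $E\in\mathrm{Lex}$. There is an $I$-cellular map $\mathcal A\to\mathcal B$, with $\mathcal B$ fibrant, along which $M$ extends to a universal model of $\mathcal B$.

*Proof.* Mark every display map inverted by $M$. For every $\Gamma$ and every arrow $e\to M\Gamma$, adjoin a sort over $\Gamma$, and extend $M$ by interpreting it as that arrow. Repeat this $\omega$ times and take the colimit, using Corollary 3.5. The resulting model satisfies the hypotheses of Proposition 4.6. ∎

**Theorem 6.2.** The functor $\Phi$ induces equivalences
$$\mathrm{Rel}[\mathfrak W^{-1}]\simeq\mathrm{Cont}^+[\mathfrak W^{-1}]\simeq\mathrm{Lex}.$$
The tensor product of $\mathrm{Rel}$ descends to its localization, and $\mathrm{Rel}[\mathfrak W^{-1}]\to\mathrm{Lex}$ is an equivalence of symmetric monoidal ∞-categories.

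*Proof.* Let $\mathscr T$ be either $\mathrm{Rel}$ or $\mathrm{Cont}^+$. Write $\mathrm{Fun}([n],\mathscr T)^{\mathfrak W}$ for the category of diagrams and natural weak equivalences. By [Maz19], the localization of $\mathscr T$ corresponds to the complete Segal space generated by $[n]\mapsto|\mathrm{Fun}([n],\mathscr T)^{\mathfrak W}|$. It therefore suffices to show that each functor
$$\mathrm{Fun}([n],\mathscr T)^{\mathfrak W}\longrightarrow\mathrm{Fun}([n],\mathrm{Lex})^{\simeq}$$
is a weak homotopy equivalence. The target is an ∞-groupoid, so it is enough that the fibre $X_E$ over each $E:[n]\to\mathrm{Lex}$ be weakly contractible.

By simplicial approximation, every map from a sphere to $|X_E|$ is represented by a functor from a finite poset. We will connect any functor $K\to X_E$, with $K$ a finite poset, to a constant functor by a zigzag of natural transformations. The case $K=\varnothing$ will show that $X_E$ is nonempty. Such a functor consists of a diagram $\mathcal A:K\times[n]\to\mathscr T$ and an equivalence $\Phi\mathcal A\simeq E\circ\mathrm{pr}$.

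First construct $\mathcal Q\to\mathcal A^{\mathrm f}$ by induction on $\kappa\in K\times[n]$. At each step, factor the map from the latching object of $\mathcal Q$ to $\mathcal A^{\mathrm f}_\kappa$ as an $I$-cellular map followed by a map with the right lifting property against $I$. By Lemmas 4.2 and 5.1,
$$\mathcal A\longrightarrow\mathcal A^{\mathrm f}\longleftarrow\mathcal Q$$
is a zigzag of natural weak equivalences in $\mathscr T$. It therefore lifts to a zigzag of functors $K\to X_E$.

Put $\mathcal C_i=\operatorname{colim}_K\mathcal Q(-,i)$. The diagram $\mathcal Q(-,i)$ is a cell complex with cells $K(k,-)\cdot\iota$, where $\iota\in I$. Hence $\mathcal C_i$ is relational. Moreover $\Phi\mathcal C_i\simeq\operatorname{colim}_K\Phi\mathcal Q(-,i)$: this holds for the free diagrams $K(k,-)\cdot\mathcal S$, and both sides preserve cell attachments by Corollary 3.5. We obtain a map $\Phi\mathcal C\to E$ in $\mathrm{Fun}([n],\mathrm{Lex})$.

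We factor this map through $I$-cellular maps $\mathcal C_i\to\mathcal B_i$ and equivalences $\Phi\mathcal B_i\simeq E_i$. For $i=0$, use Proposition 6.1. Given $\mathcal B_{i-1}$, Corollary 3.5 provides a map
$$\Phi\big(\mathcal B_{i-1}\sqcup_{\mathcal C_{i-1}}\mathcal C_i\big)\longrightarrow E_i,$$
and we apply Proposition 6.1 again. Since $[n]$ is freely generated by its consecutive arrows, these choices form a diagram $\mathcal B:[n]\to\mathrm{Rel}$ and a factorization $\Phi\mathcal C\to\Phi\mathcal B\simeq E$. Then $\mathcal Q\to\mathcal B\circ\mathrm{pr}$ is a transformation to a constant functor $K\to X_E$. This proves the first claim.

By Theorem 3.6, the tensor product of $\mathrm{Rel}$ preserves weak equivalences in each variable. By [Lur17, Prop. 4.1.7.4], its localization is then symmetric monoidal, and every symmetric monoidal functor inverting $\mathfrak W$ descends to a symmetric monoidal functor. Proposition 3.7 gives the second claim. ∎

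### 6.2 Exponentials

**Lemma 6.3.** Let $\mathcal A\to\mathcal B$ be a cofibration and let $F:\mathcal A\to\mathcal C$ have fibrant target. Every extension $\psi:\Phi\mathcal B\to\Phi\mathcal C$ of $\Phi F$ is equivalent, under $\Phi\mathcal A$, to $\Phi G$ for a strict extension $G:\mathcal B\to\mathcal C$ of $F$.

*Proof.* By Corollary 3.5, $(\mathrm{id},\psi)$ defines a functor $\Phi(\mathcal C\sqcup_{\mathcal A}\mathcal B)\to\Phi\mathcal C$. Proposition 6.1 extends it along a cofibration to an equivalence $\theta:\Phi\mathcal C'\to\Phi\mathcal C$. The map $k:\mathcal C\to\mathcal C'$ is an acyclic cofibration, so it has a retraction $\rho$ by Theorem 5.2(b). Both $\theta$ and $\Phi\rho$ are retractions of the equivalence $\Phi k$, so they are equivalent under $\Phi\mathcal C$. Let $G$ be the restriction of $\rho$ to $\mathcal B$. ∎

**Theorem 6.4.** If $\mathcal S$ is cofibrant and $\mathcal C$ is fibrant, then $[\mathcal S,\mathcal C]$ is fibrant and
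$$\Phi[\mathcal S,\mathcal C]\simeq\mathrm{Mod}(\mathcal S,\Phi\mathcal C)\simeq\mathrm{Fun}^{\mathrm{lex}}(\Phi\mathcal S,\Phi\mathcal C).$$

*Proof.* Composing top levels with $\gamma:\mathcal C\to\Phi\mathcal C$ defines a model $[\mathcal S,\mathcal C]\to\mathrm{Mod}(\mathcal S,\Phi\mathcal C)$. We check the hypotheses of Proposition 4.6. Condition (ii) holds pointwise by Theorem 4.5(c).

For (i), consider a length-$n$ object with top level $G$, that is, a map $\mathcal S\otimes\mathcal O_n\to\mathcal C$. By Theorem 3.6 and Proposition 3.4, a map of models $N\to\gamma G$ determines an extension of $\Phi(\mathcal S\otimes\mathcal O_n)\to\Phi\mathcal C$ to $\Phi(\mathcal S\otimes\mathcal O_{n+1})$. Apply Lemma 6.3 to the cofibration $\mathcal S\otimes s_{n+1}$. The result is a sort of $[\mathcal S,\mathcal C]$ whose image is equivalent to $N$ over $\gamma G$. ∎

**Example 6.5.** The space-valued models of the gat $\mathcal M$ of monoids are the $E_1$-spaces [Bad02]. Choose a relational $\mathcal S$ with $\Phi\mathcal S\simeq\Phi\mathcal M$. By Theorem 3.6, models of $\mathcal S^{\otimes n}$ in spaces are $n$-fold monoid objects. These are the $E_n$-spaces, by Dunn additivity [Lur17, Thm. 5.1.2.2]. In contrast, $\mathcal M^{\otimes n}$ is the theory of strictly commutative monoids for $n\ge2$. So the cofibrancy hypothesis in Theorem 3.6 cannot be omitted.

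## 7 Syntactic consequences

Conditions M(i) and M(ii) can be read as inference rules, and a $J$-cellular map as an *extension by copies*. The resulting calculus has no identity types, yet it is complete for the semantics in spaces.

**Theorem 7.1.** An arrow $f$ of a theory $\mathcal A$ is inverted by every model in $\mathrm{Spc}$ if and only if it becomes marked in an extension of $\mathcal A$ by finitely many copies.

*Proof.* Models extend along copies by Lemma 4.2, which gives one direction. Conversely, the corepresentable functors on $\Phi\mathcal A$ restrict to models and are jointly conservative. So if every model inverts $f$, then $f$ is invertible in $\Phi\mathcal A$. By Theorem 4.5(c), it is marked in $\mathcal A^{\mathrm f}$.

The maps in $J$ have finitely presentable domains. By the fat small object argument [MRV14], the $J$-cellular map $\mathcal A\to\mathcal A^{\mathrm f}$ is therefore a directed colimit of finite $J$-cellular maps out of $\mathcal A$. Hence $f$ is marked at a finite stage. ∎

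**Corollary 7.2.** An object of $\mathrm{Lex}$ is presented by a relational theory with finitely many axioms if and only if it is obtained from the initial object by finitely many steps of these kinds: freely adjoining an object over a given object, freely adjoining a section of a given arrow, and inverting an arrow.

*Proof.* Necessity follows from Proposition 3.4. For sufficiency, let $\mathcal S$ be finite. By Theorem 4.5(b) and the last paragraph of the preceding proof, any object or arrow of $\Phi\mathcal S$ is represented by a context or display map in a finite extension by copies. A step of the first or third kind is then a single axiom. A section of $y\to x$ is adjoined by adding an object $z$ over $y$ and inverting $z\to x$. ∎

Our last result is an analogue of Tietze's theorem on presentations of groups.

**Theorem 7.3.** Relational theories $\mathcal S$ and $\mathcal S'$ satisfy $\Phi\mathcal S\simeq\Phi\mathcal S'$ if and only if there are extensions by copies $\mathcal S\to\mathcal C\leftarrow\mathcal S'$, possibly infinite.

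*Proof.* One direction is Lemma 4.2. For the other, we first prove the following claim.

*If $\mathcal A\to\mathcal B$ is an $I$-cellular weak equivalence, there is an $I$-cellular map $\mathcal B\to\mathcal A'$ such that $\mathcal A\to\mathcal A'$ is $J$-cellular.*

Let $(\mathcal B_\alpha)$ be a cell decomposition with $\mathcal B_0=\mathcal A$. Starting from $\mathcal A_0=\mathcal A$, we construct a chain of $J$-cellular extensions $\mathcal A_\alpha$ and compatible maps $\mathcal B_\alpha\to\mathcal A_\alpha$. We also construct compatible models in $\Phi\mathcal B$ of the theories $\mathcal P_\alpha=\mathcal A_\alpha\sqcup_{\mathcal B_\alpha}\mathcal B$, starting with the universal model of $\mathcal P_0=\mathcal B$. Their restrictions to $\mathcal A_\alpha$ are universal, by two-out-of-three. At limit stages we take colimits. At a successor stage, we first extend the model to $\mathcal A_\alpha^{\mathrm f}\sqcup_{\mathcal B_\alpha}\mathcal B$, and then distinguish two cases.

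- The next cell marks an arrow. The model inverts that arrow, so it is already marked in $\mathcal A_\alpha^{\mathrm f}$. Put $\mathcal A_{\alpha+1}=\mathcal A_\alpha^{\mathrm f}$.
- The next cell adds a sort $T$ over $\Gamma$. By Theorem 4.5(b), some sort $U$ of $\mathcal A_\alpha^{\mathrm f}$ has an interpretation equivalent to that of $T$. Let $\mathcal A_{\alpha+1}$ freely adjoin to $\mathcal A_\alpha^{\mathrm f}$ a copy of $p_U$. Send $T$ to its first sort, and interpret its second sort as the graph of the equivalence.

In both cases $\mathcal P_\alpha\to\mathcal P_{\alpha+1}$ is $I$-cellular. At the final stage $\mathcal P_\alpha=\mathcal A_\alpha$, which proves the claim.

Now suppose that $\Phi\mathcal S\simeq\Phi\mathcal S'$. Applying Proposition 6.1 to $\mathcal S\sqcup\mathcal S'$ gives $I$-cellular weak equivalences $\mathcal S\to\mathcal C_0\leftarrow\mathcal S'$. Repeated use of the claim gives $I$-cellular weak equivalences $\mathcal C_0\to\mathcal C_1\to\cdots$ such that
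$$\mathcal S\to\mathcal C_1,\qquad\mathcal S'\to\mathcal C_2,\qquad\mathcal C_m\to\mathcal C_{m+2}\quad(m\ge1)$$
are all $J$-cellular. Take $\mathcal C=\operatorname{colim}_m\mathcal C_m$. ∎

## References

- [AKL15] J. Avigad, K. Kapulkin, P. L. Lumsdaine. *Homotopy limits in type theory*. Math. Structures Comput. Sci. 25 (2015).
- [Alm25] D. Almeida. *A monoidal category of dependently sorted algebraic theories I: syntax*. arXiv:2511.13547.
- [Alm26a] D. Almeida. *A monoidal category of dependently sorted algebraic theories II: categorical aspects*. arXiv:2606.00952.
- [Alm26b] D. Almeida. *A categorical model structure for generalized algebraic theories*. arXiv:2608.27667.
- [Bad02] B. Badzioch. *Algebraic theories in homotopy theory*. Ann. of Math. 155 (2002).
- [Bar20] R. Barton. *A model 2-category of enriched combinatorial premodel categories*. arXiv:2004.12937.
- [Bro73] K. Brown. *Abstract homotopy theory and generalized sheaf cohomology*. Trans. Amer. Math. Soc. 186 (1973).
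- [Car86] J. Cartmell. *Generalised algebraic theories and contextual categories*. Ann. Pure Appl. Logic 32 (1986).
- [Cis19] D.-C. Cisinski. *Higher Categories and Homotopical Algebra*. Cambridge University Press, 2019.
- [Fre25] J. Frey. *Duality for clans: an extension of Gabriel–Ulmer duality*. arXiv:2308.11967.
- [Hen16] S. Henry. *Algebraic models of homotopy types and the homotopy hypothesis*. arXiv:1609.04622.
- [Hen20] S. Henry. *Weak model categories in classical and constructive mathematics*. Theory Appl. Categ. 35 (2020).
- [KL18] K. Kapulkin, P. L. Lumsdaine. *The homotopy theory of type theories*. Adv. Math. 337 (2018).
- [KS19] K. Kapulkin, K. Szumiło. *Internal languages of finitely complete (∞,1)-categories*. Selecta Math. 25 (2019).
- [Lur09] J. Lurie. *Higher Topos Theory*. Princeton University Press, 2009.
- [Lur17] J. Lurie. *Higher Algebra*. 2017.
- [Mak95] M. Makkai. *First order logic with dependent sorts, with applications to category theory*. Preprint, 1995.
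- [Maz19] A. Mazel-Gee. *The universality of the Rezk nerve*. Algebr. Geom. Topol. 19 (2019).
- [Moe22] H. Moeneclaey. *Notions of parametricity as monoidal models for type theory*. arXiv:2209.01085.
- [MRV14] M. Makkai, J. Rosický, L. Vokřínek. *On a fat small object argument*. Adv. Math. 254 (2014).
- [NS17] T. Nikolaus, S. Sagave. *Presentably symmetric monoidal ∞-categories are represented by symmetric monoidal model categories*. Algebr. Geom. Topol. 17 (2017).
- [NU25] H. K. Nguyen, T. Uemura. *∞-type theories*. Higher Structures 9 (2025).
- [Nui16] J. Nuiten. *Localizing ∞-categories with hypercovers*. arXiv:1612.03800.
- [Qui73] D. Quillen. *Higher algebraic K-theory I*. Lecture Notes in Math. 341, Springer, 1973.
- [Szu17] K. Szumiło. *Homotopy theory of cocomplete quasicategories*. Algebr. Geom. Topol. 17 (2017).
- [Wei99] M. Weiss. *Hammock localization in Waldhausen categories*. J. Pure Appl. Algebra 138 (1999).
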